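\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage[colorlinks,linkcolor=blue,citecolor=green]{hyperref}
\newcommand{\rh}{r_{\rm h}}
\newcommand{\Om}{\Omega_{\rm h}}
\newcommand{\Me}{M_{\rm e}}
\newcommand{\se}{s_{\rm e}}

\begin{document}

\title{Weak cosmic censorship conjecture for Kerr-Taub-NUT black hole: a sharp area threshold for over-spinning}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We test the weak cosmic censorship conjecture for the Kerr-Taub-NUT black hole with general matter obeying the null energy condition, in processes of finite duration and finite size. We assume that the Misner strings exchange neither area nor angular momentum with the horizon. The outcome depends on how the NUT parameter $n$ responds to the absorption, and we give a criterion that applies to every non-decreasing law $n=f(\rh)$. If the Misner charge is conserved, adiabatic accretion never makes the black hole extremal in finite time. If $n$ itself is conserved, this holds if and only if the horizon area satisfies $A\geq12\pi n^2$. Below the threshold the usual protection fails: an extremal black hole with $M<|n|/\sqrt2$ that absorbs co-rotating matter, however little, cannot settle down to any nearby Kerr-Taub-NUT black hole. This last result is non-perturbative. These black holes have $(\partial S/\partial T)_{J,n}<0$ at $T=0$, the case left open by the general all-order analysis of gedanken experiments.
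\end{abstract}

\maketitle

\section{Introduction}

The weak cosmic censorship conjecture of Penrose \cite{Penrose} asserts that the singularities produced by gravitational collapse stay out of sight of distant observers. No general proof is known. A standard test is to feed matter to a black hole close to extremality and to ask whether a black hole with the resulting charges still exists.

Wald showed that an extremal Kerr-Newman black hole does not capture the particles that would over-spin or over-charge it \cite{Wald}. Hubeny \cite{Hubeny} and Jacobson and Sotiriou \cite{JS} found apparent violations for near-extremal black holes, and Sorce and Wald removed them by including second-order effects \cite{SW}. Lin, Ning and Chen related the protection to the second law \cite{LNC}. Wu, Khodabakhshi and L\"u reduced it to the positivity of
\begin{equation}\label{Wdef}
W=\left(\frac{\partial S}{\partial T}\right)_{\text{charges};\,T=0},
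\end{equation}
and noted that no black hole with $W<0$ was known \cite{WKL}. Lu, Wu and L\"u extended this criterion to all orders of perturbation theory, and asked what guarantees $W>0$ \cite{LWL}.

Fields can be used in place of particles. Nat\'ario, Queimada and Vicente proved that test fields obeying the null energy condition cannot destroy an extremal Kerr-Newman black hole \cite{NQV}. Gwak treated near-extremal Kerr-(anti) de Sitter black holes by following a scalar wave for an infinitesimal time \cite{Gwak}. The finite-time version of this question is the third law \cite{Israel}. It is supported by quasi-stationary arguments \cite{DN}, although Kehle and Unger showed that it can fail in fully dynamical collapse \cite{KU}.

For black holes with NUT charge, the answer depends on what is kept fixed. D\"uzta\c{s} fixed the NUT parameter $n$ and added the absorbed energy and angular momentum to $M$ and $Ma$. He found over-spinning in a narrow range of parameters \cite{D18}, and later argued that second-order variations remove it \cite{D25}. Yang, Chen, Wan, Wei and Liu fixed instead the Misner charge $N$ \cite{Yang20}. They found that a scalar wave acting for an infinitesimal time cannot over-spin the black hole, while a test particle can over-spin a near-extremal one at first order. They suggested that the time taken to cross the horizon is responsible for the difference. Their analysis was extended to the charged case in Ref.~\cite{Yang23}.

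In this paper, we treat general matter, finite times and finite amounts of matter, for a class of prescriptions that contains both fixed $N$ and fixed $n$. For fixed $N$, we extend the scalar field result of Ref.~\cite{Yang20} to all times and to all matter with bounded stress tensor, and we remove the particle counterexample. For fixed $n$, we find that protection holds above the area $12\pi n^2$ and fails below it. The failure is not of Hubeny type, and no higher-order correction can repair it.

The paper is organized as follows. Section~\ref{s2} collects the thermodynamics of the black hole. In Sec.~\ref{s3} we derive the balance laws on the horizon and the energy that enters them. Section~\ref{s4} treats the continuous accretion of test fields, and Sec.~\ref{s5} the absorption of a finite body. We conclude in Sec.~\ref{s6}.

\section{Kerr-Taub-NUT black hole and its thermodynamics}\label{s2}

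With symmetric Misner strings and a non-periodic time, the metric is
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\Sigma}(dt-u\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\left[a\,dt-(r^2+a^2+n^2)d\phi\right]^2,
\end{equation}
where
\begin{equation}
\Delta=r^2-2Mr+a^2-n^2,\qquad \Sigma=r^2+(n+a\cos\theta)^2,\qquad u=a\sin^2\theta-2n\cos\theta .
\end{equation}
The reflection $\theta\to\pi-\theta$ reverses the sign of $n$, so we take $n>0$. There is a curvature singularity at $r=0$ when $a^2\geq n^2$ \cite{Miller}. This includes all extremal black holes.

We label a solution by $a$, $n$ and a root $\rh>0$ of $\Delta$, and define
\begin{equation}\label{stau}
s=\rh^2+a^2+n^2,\qquad \tau=s-2a^2=2\rh(\rh-M).
\end{equation}
The root $\rh$ is the event horizon exactly when $\tau\geq0$, and only then do we call the state a black hole. For $\tau<0$ it is the inner horizon. The minimum of the metric function is
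\begin{equation}\label{Dmin}
\Delta_{\min}=a^2-M^2-n^2=-\frac{\tau^2}{4\rh^2}.
\end{equation}
The mass, area, temperature and angular velocity are
\begin{equation}
M=\frac{s-2n^2}{2\rh},\qquad A=4S=4\pi s,\qquad T=\frac{\tau}{4\pi\rh s},\qquad \Om=\frac as .
\end{equation}
With
\begin{equation}\label{JN}
J=\frac{as}{2\rh},\qquad N=-\frac{4\pi n^3}{\rh},\qquad \psi=\frac1{8\pi n},
\end{equation}
the first law reads \cite{Bordo}
\begin{equation}\label{first}
dM=T\,dS+\Om\,dJ+\psi\,dN .
\end{equation}
It is an identity in $(\rh,a,n)$, valid for either sign of $\tau$.

We will use the fact that $J$ is the Komar angular momentum of the horizon \cite{CG}. To check it, put $x=\cos\theta$ and $z=n+ax$. The Komar integral at $r=\rh$ is
\begin{equation}
\frac s8\int_{-1}^{1}\left[\frac{2\rh as(1-x^2)}{\Sigma^2}+\frac{\tau u}{\rh\Sigma}\right]dx
=\frac{s}{8a^2\rh}\left[s\,\frac{(2\rh^2-\tau)z-2\rh^2n}{\rh^2+z^2}-\tau z\right]_{z=n-a}^{z=n+a}.
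\end{equation}
The fraction in the last bracket equals $\pm a-n$ at $z=n\pm a$. The bracket therefore gives $2a(s-\tau)=4a^3$, and the integral equals $J$.

\section{Matter in Kerr-Taub-NUT space-time}\label{s3}

\subsection{Fluxes through the horizon}

We make three assumptions.
\begin{enumerate}
\item[(i)] The matter obeys the null energy condition.
\item[(ii)] The stationary states before and after the absorption are sought within the family (\ref{metric}).
\item[(iii)] The strings exchange nothing with the horizon. Away from its poles the horizon is smooth, with future complete generators. No generator enters or leaves through a pole, and the torque at the poles, defined below, vanishes.
\end{enumerate}
The first two are usual in gedanken experiments. The third is a boundary condition on the strings, under which the ordinary laws of horizon mechanics hold.

Let $k$ be tangent to the generators, with parameter $v$. By (i) and the Raychaudhuri equation, a negative expansion would produce a focal point at finite affine distance. The expansion is therefore non-negative, and the initial and final areas obey \cite{Hawking}
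\begin{equation}\label{area}
A_f\geq A_i .
\end{equation}

For an axisymmetric process, let $\varphi=\partial_\phi$ and choose $k$ to commute with it. Integrate the Komar identity $\nabla_\nu\nabla^\mu\varphi^\nu=R^\mu{}_\nu\varphi^\nu$ over the horizon between an early and a late cut, with small caps around the poles removed. Since $g(k,\varphi)=0$, the Einstein equation gives $R(k,\varphi)=8\pi T(k,\varphi)$. The edge of each cap contributes a torque proportional to $\int|\varphi|^2\sigma_{12}\,dv$, where $\sigma_{12}$ is the off-diagonal shear in an orthonormal frame adapted to $\varphi$. Because $|\varphi|\to0$ at the poles, the torque vanishes whenever $\int|\sigma_{12}|\,dv$ stays bounded there. We obtain
\begin{equation}\label{Jlaw}
J_f-J_i=\delta L\equiv-\int T(k,\varphi)\,dA\,dv .
\end{equation}
Equations (\ref{area}) and (\ref{Jlaw}) include the full back-reaction.

For test matter we take $k=\partial_t+\Om\partial_\phi$. Axisymmetry is then not needed, since only the axisymmetric part of a linear perturbation changes $A$ and $J$. Define the fluxes
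\begin{equation}
q=\oint T(k,k)\,dA\geq0,\qquad j=-\oint T(k,\varphi)\,dA .
\end{equation}
The flux of Killing energy is $q+\Om j$. In the adiabatic approximation, the Raychaudhuri equation gives the expansion as $8\pi T(k,k)/\kappa$, with $\kappa=2\pi T$ \cite{HH,GW}. Hence
\begin{equation}\label{adia}
T\dot S=q,\qquad \dot J=j,
\end{equation}
where the dot is $d/dv$ and the parameters of the background are updated continuously.

The two fluxes are not independent. For a complex scalar field $\Psi$ of any mass,
\begin{equation}
q=\oint|k^\mu\partial_\mu\Psi|^2dA,\qquad j=-{\rm Re}\oint k^\mu\partial_\mu\Psi\,\partial_\phi\Psi^*\,dA .
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
j^2\leq Gq,
\end{equation}
with $G=\oint|\partial_\phi\Psi|^2dA$. A single mode $e^{-i\omega t+im\phi}$ with intensity $I=\oint|\Psi|^2dA$ has
\begin{equation}\label{mode}
q=(\omega-m\Om)^2I,\qquad j=m(\omega-m\Om)I .
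\end{equation}

The bound (\ref{CS}) holds for any matter with a bounded stress tensor obeying (i). The argument is the usual estimate of the derivative of a non-negative function by its square root \cite{Glaeser}. Write $\varphi=|\varphi|e+\beta k$, with $e$ a unit vector tangent to the horizon. Choose a null vector $l$ with $g(l,k)=-1$ and $g(l,e)=0$. Let $\Lambda>0$ bound the components of the stress tensor along $k$, $l$ and $e$. The vector $k+\alpha e+\alpha^2l/2$ is null, so for $|\alpha|\leq1$,
\begin{equation}
0\leq T(k,k)+2\alpha T(k,e)+4\Lambda\alpha^2 .
\end{equation}
Taking $\alpha=-T(k,e)/4\Lambda$ gives $T(k,e)^2\leq4\Lambda T(k,k)$. Since also $T(k,k)\leq\Lambda$,
\begin{equation}
|T(k,\varphi)|\leq(2|\varphi|+|\beta|)\sqrt{\Lambda\,T(k,k)} .
\end{equation}
This implies Eq.~(\ref{CS}) with $G=\oint(2|\varphi|+|\beta|)^2\Lambda\,dA$.

We call the accretion \emph{regular} if Eq.~(\ref{CS}) holds and $q+G$ is integrable over finite time intervals. This covers superpositions of scalar modes, as well as fluids, electromagnetic fields and extended bodies with bounded stress tensor. It excludes a point particle, which crosses the horizon in an instant.

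\subsection{Conserved charges under absorption}

Combining Eqs.~(\ref{first}) and (\ref{adia}), an absorbed energy $\delta E$ changes the mass by
\begin{equation}\label{dM}
\delta M=\delta E+\psi\,\delta N .
\end{equation}
Thus, under assumption (iii), one cannot impose both $\delta M=\delta E$ and $\delta n=0$ unless $\rh$ stays fixed. This is the origin of the decrease of area noticed in Ref.~\cite{Yang20}. It also shows that the prescription of Refs.~\cite{D18,D25} requires a flux between the strings and the horizon, so it lies outside our analysis.

The horizon laws fix two of the three parameters, and a further relation must be supplied. The absorbed energy $dM-\psi\,dN$ is an exact differential on a two-parameter family of states only if $d\psi\wedge dN\propto dn\wedge d\rh$ vanishes there. We therefore consider the laws
\begin{equation}\label{law}
n=f(\rh),\qquad p\equiv\frac{\rh f'(\rh)}{f(\rh)}\geq0,
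\end{equation}
with $f$ smooth and positive on $(0,\infty)$. The absorbed energy is then the change of
\begin{equation}\label{U}
U=M+\int\frac{(3p-1)n^2}{2\rh^2}\,d\rh,\qquad dU=\frac{\tau}{4\rh s}\,ds+\Om\,dJ .
\end{equation}

Two laws are of particular interest. Conservation of $N$ is $p=1/3$, with $U=M$. This is the prescription of Ref.~\cite{Yang20}. Conservation of $n$ is $p=0$, with
\begin{equation}\label{Un}
U=M+\frac{n^2}{2\rh}.
\end{equation}
This second law is suggested by the fact that $n$ is the dual mass, which radiation does not change \cite{RS,AS}. Equation (\ref{Un}) is the internal energy introduced on thermodynamic grounds by Awad and Eissa \cite{AE} and extended to the rotating case by Tharwat and Awad \cite{TA}. With this energy there is no conflict between fixed $n$ and the area theorem.

It is convenient to use $(s,J)$ as variables. Put $y=\rh^2+pn^2>0$. Equations (\ref{stau}) and (\ref{JN}) give
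\begin{equation}
ds=2y\,\frac{d\rh}{\rh}+2a\,da,\qquad dJ=\frac{s}{2\rh}\left(da+a\,\frac{ds}{s}-a\,\frac{d\rh}{\rh}\right).
\end{equation}
Solving these relations, we find
\begin{eqnarray}
\left(\frac{\partial s}{\partial\rh}\right)_J&=&\frac{2s(y+a^2)}{\rh(s+2a^2)}>0,\label{sr}\\
w\equiv\left(\frac{\partial\tau}{\partial s}\right)_J&=&1+\frac{4a^2}{s}-\frac{2a^2(s+2a^2)}{s(y+a^2)},\label{w}\\
\left(\frac{\partial\tau}{\partial J}\right)_s&=&-\frac{8a\rh y}{s(y+a^2)}.\label{tJ}
\end{eqnarray}
For given $\rh$ and $J$, Eq.~(\ref{JN}) has a unique solution $a$, and $|a|^3\leq2\rh|J|$. By Eq.~(\ref{sr}), $(s,J)$ are therefore global coordinates on the states, with range $s>f(0^+)^2$ and $J$ real.

We record two consequences. First, $\tau$ is even in $J$ and decreases with $|J|$, and $|\partial\tau/\partial J|\leq4$ because $2|a|\rh\leq s$. Second, $a^2=4J^2\rh^2/s^2\leq4J^2/s$, so that
\begin{equation}\label{large}
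\tau\geq\frac s2,\qquad \left(\frac{\partial U}{\partial s}\right)_J\geq\frac1{8\sqrt s}\qquad\text{for } s\geq4|J| .
\end{equation}

An extremal black hole has $\rh=M$ and $a^2=M^2+n^2$. Its value of $s$ is
\begin{equation}
\se(M)=2\left[M^2+f(M)^2\right],
\end{equation}
which increases with $M$. Setting $s=2a^2$ in Eq.~(\ref{w}), we obtain at extremality
\begin{equation}\label{wext}
w=\frac{b(M)}{2M^2+(1+p)n^2},\qquad b(M)\equiv2M^2+(3p-1)n^2 .
\end{equation}
For $w\neq0$, the quantity (\ref{Wdef}) is $W=8\pi^2Ma^2/w$. The sign of $b$ controls all that follows.

\section{Weak cosmic censorship conjecture for Kerr-Taub-NUT black hole with test fields}\label{s4}

In this section, we follow the adiabatic evolution (\ref{adia}) for an arbitrary length of time. In our variables it reads
\begin{equation}\label{flow}
\dot s=\frac{4\rh s}{\tau}\,q,\qquad \dot\tau=\frac{4\rh s\,w}{\tau}\,q+\left(\frac{\partial\tau}{\partial J}\right)_sj .
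\end{equation}

We begin with the extremal limit. Differentiating Eq.~(\ref{Dmin}) gives
\begin{equation}
\dot\Delta_{\min}=-\frac{2s}{\rh}\,wq+{\cal O}\big(\tau(q+|j|)\big).
\end{equation}
For $\tau\to0$, the absorption of an energy $\delta E$ and an angular momentum $\delta L$ therefore changes the minimum by
\begin{equation}\label{dDmin}
\delta\Delta_{\min}=-\frac{4a^2}{M}\,\frac{2M^2+(3p-1)n^2}{2M^2+(1+p)n^2}\,(\delta E-\Om\delta L).
\end{equation}
The last factor is non-negative by the null energy condition. For $p=1/3$, Eq.~(\ref{dDmin}) reproduces the result of Ref.~\cite{Yang20} that the black hole moves away from extremality. For $p=0$ and $M<n/\sqrt2$, the sign is reversed. Every mode with $\omega\neq m\Om$ then pushes $\Delta_{\min}$ towards positive values.

Now consider a non-extremal black hole with initial data $(s_i,J_i)$. Suppose first that
\begin{equation}\label{safe}
b(M)>0\quad\text{whenever}\quad \se(M)>s_i .
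\end{equation}
Let a regular accretion keep $\tau>0$ for $0\leq v<v_*$, with $v_*$ finite. Since $|j|\leq(q+G)/2$, the angular momentum has a limit at $v_*$. The function $s$ is non-decreasing. It is also bounded, because Eq.~(\ref{large}) gives $\dot s\leq8\sqrt s\,q$ once $s\geq4|J|$. The state thus tends to a limit $(s_*,J_*)$.

Assume that this limit is extremal. If $s_*=s_i$, then $q=0$ almost everywhere, so $j=0$ by Eq.~(\ref{CS}) and the state never changed. This is a contradiction. If $s_*>s_i$, then $w>0$ at the limit by Eqs.~(\ref{wext}) and (\ref{safe}). Hence $\rh sw\geq c>0$ on some interval $[v_0,v_*)$. On this interval, Eqs.~(\ref{CS}) and (\ref{flow}) give
\begin{equation}
\dot\tau\geq\frac{4c}{\tau}\,q-4\sqrt{Gq}\geq-\frac{G}{c}\,\tau,
\end{equation}
where the last step minimizes over $q$. It follows that
\begin{equation}\label{gron}
\tau(v)\geq\tau(v_0)\exp\left(-\frac1c\int_{v_0}^{v}G\,dv'\right).
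\end{equation}
The right-hand side stays away from zero as $v\to v_*$, which is again a contradiction. So the black hole is non-extremal at all finite times.

Suppose instead that there is an extremal state $P=(s_P,J_P)$ with $b<0$ and $s_P>s_i$. We may take $J_P>0$. Since $w<0$ at $P$, there is a small $\eta>0$ such that $s_i+\eta<s_P-2\eta$ and
\begin{equation}\label{below}
\tau(s,J_P)>0\qquad\text{for } s_P-2\eta\leq s<s_P .
\end{equation}
Consider the polygonal path
\begin{equation}\label{path}
(s_i,J_i)\to(s_i+\eta,0)\to(s_P-2\eta,0)\to(s_P-\eta,J_P)\to(s_P,J_P).
\end{equation}
We have $\tau>0$ along the whole path except at its endpoint. On the first leg this holds for small $\eta$ by continuity, because $\tau$ decreases with $|J|$. On the second leg $\tau=s$. On the last two legs it follows from Eq.~(\ref{below}).

The area increases along every leg, so the path can be traversed with a constant flux $q=q_0>0$. This takes the finite time $q_0^{-1}\int\tau\,ds/(4\rh s)$. A massless scalar field provides the required fluxes. On legs with constant $J$, we use a mode with $m=0$ and $\omega\neq0$. On the other legs the required $j$ is bounded and non-zero, and by Eq.~(\ref{mode}) we may use $m=1$, $\omega=\Om+q_0/j$ and $I=j^2/q_0$. This accretion is regular. The black hole arrives at $P$ with
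\begin{equation}
\dot\Delta_{\min}=-\frac{4a^2}{M}\,w\,q_0>0 .
\end{equation}
If the wave stays on, the evolution has no continuation through black hole states, because $\tau(s,J_P)<0$ for $s$ slightly above $s_P$.

For conserved $N$, we have $b=2M^2>0$. For conserved $n$, we have $b=2M^2-n^2=\se(M)-3n^2$. Thus, we arrive at the following result.

\emph{Within the adiabatic approximation, if $N$ is conserved, no regular accretion makes a non-extremal Kerr-Taub-NUT black hole extremal in finite time. If $n$ is conserved, the same is true if and only if}
\begin{equation}\label{threshold}
A_i\geq12\pi n^2 .
\end{equation}
\emph{Every non-extremal black hole of smaller area can be driven by a scalar field to $\Delta_{\min}=0$ in finite time, with $\Delta_{\min}$ increasing at a non-zero rate.}

Among the power laws $n\propto\rh^p$, all black holes are protected for $p\geq1/3$, while $b<0$ at small $M$ for every $0\leq p<1/3$. Conservation of $N$ is therefore exactly the borderline case.

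\section{Weak cosmic censorship conjecture for Kerr-Taub-NUT black hole with particles of finite size}\label{s5}

We now drop the adiabatic approximation and compare only the initial and final states.

\subsection{The protected black holes}

A test particle crosses the horizon only if $\delta E\geq\Om\delta L$. Near extremality this first-order condition is not accurate enough \cite{SW}. Consider a family of processes of size $\lambda$ acting on a non-extremal black hole. For small $\lambda$ the final state is a nearby black hole. Since $\partial U/\partial s>0$ there, Eq.~(\ref{area}) is equivalent to
\begin{equation}\label{adm}
U_f\geq U(s_i,J_f).
\end{equation}
The expansion of this inequality begins with
\begin{equation}\label{expand}
U_f-U_i\geq\Om\,\delta L+\frac{\rh y}{s^2(y+a^2)}\,\delta L^2+\cdots .
\end{equation}
The quadratic term is the analogue of the Sorce-Wald correction, and the higher terms give the hierarchy of Ref.~\cite{LWL}. Following that reference, we take Eq.~(\ref{adm}) as the condition on a physical process. For processes of finite size this is a hypothesis, and it is used only in this subsection.

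Suppose that $b(M)>0$ whenever $\se(M)\geq s_i$, and let $J_f$ be arbitrary. Every zero of $\tau(s,J_f)$ on $s\geq s_i$ then has positive slope, so there is at most one. By Eq.~(\ref{large}), $\tau>0$ for large $s$. The black holes with $J=J_f$ and $s\geq s_i$ therefore fill a half-line $s\geq s_1$, and $\tau<0$ for $s_i\leq s<s_1$.

By Eqs.~(\ref{U}) and (\ref{large}), $U$ decreases on $[s_i,s_1]$ and increases strictly to infinity on $[s_1,\infty)$. Equation (\ref{adm}) gives $U_f\geq U(s_1,J_f)$. Hence exactly one black hole has the charges $(U_f,J_f)$ and $s_f\geq s_i$.

If $(U_f,J_f)\to(U_i,J_i)$, then $s_f$ stays bounded by Eq.~(\ref{large}). Any limit point is a black hole with the initial charges and $s\geq s_i$. By uniqueness, it is the initial black hole.

\emph{Thus, if $N$ is conserved, or if $n$ is conserved and $A_i>12\pi n^2$, every absorption obeying Eq.~(\ref{adm}) has a unique final black hole compatible with the area theorem. This black hole tends to the initial one as the absorbed charges tend to zero.}

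For conserved $N$, the extremal states have $|J|=|a|^3/M$ and $|N|/4\pi=n^3/M$. They exist for $|J|>|N|/4\pi$, and their mass $\Me$ satisfies
\begin{equation}
\Me^{4/3}=|J|^{2/3}-\left|\frac{N}{4\pi}\right|^{2/3}.
\end{equation}
The argument above shows that $M_f\geq\Me(J_f,N)$ for a body of any size. The over-spinning particles of Ref.~\cite{Yang20} satisfy the linear part of Eq.~(\ref{expand}), but not the full inequality (\ref{adm}).

\subsection{The unprotected black holes}

Let $n$ be conserved. From $a/\rh=2J/s$ and $\rh^2+a^2=s-n^2$, we get
\begin{equation}\label{closed}
U^2=\frac{(s-n^2)(s^2+4J^2)}{4s^2},\qquad \tau=\frac{s^3-4J^2(s-2n^2)}{s^2+4J^2}.
\end{equation}
The first formula reduces to that of Christodoulou \cite{Chr} for $n=0$. The second shows that the black holes are exactly the states with $A>4\pi n^2$ and
\begin{equation}\label{AJn}
A^3\geq64\pi^2J^2\,(A-8\pi n^2).
\end{equation}
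For $s>2n^2$ this is the condition
\begin{equation}
|J|\leq J_{\max}(s)\equiv\frac{s^{3/2}}{2\sqrt{s-2n^2}} .
\end{equation}
In the Kerr case $J_{\max}=s/2$ increases with the area, so extra angular momentum can always be accommodated by a slightly larger horizon. Here $J_{\max}$ \emph{decreases} on $2n^2<s<3n^2$, and increases only for $s>3n^2$.

Take an initial black hole with $2n^2<s_i<3n^2$. After the root $s=s_i$ is divided out, the equation $J_{\max}(s)=J_{\max}(s_i)$ becomes
\begin{equation}
s^2+s_is-\frac{2n^2s_i^2}{s_i-2n^2}=0 .
\end{equation}
Its positive root is
\begin{equation}\label{splus}
s_+=\frac{s_i}{2}\left(\sqrt{\frac{s_i+6n^2}{s_i-2n^2}}-1\right)>3n^2 ,
\end{equation}
and $J_{\max}(s)\leq J_{\max}(s_i)$ throughout $[s_i,s_+]$.

Now let the black hole absorb enough angular momentum that
\begin{equation}\label{over}
|J_i+\delta L|>J_{\max}(s_i).
\end{equation}
No black hole with $J_f=J_i+\delta L$ has $s$ in $[s_i,s_+]$. The area theorem (\ref{area}) excludes $s<s_i$. Hence any final black hole has $s_f>s_+$.

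The mass must jump as well. The black holes with $J=J_f$ and $s>s_+$ fill a half-line that starts at an extremal state with $s>s_+$. Along this half-line,
\begin{equation}
\left(\frac{\partial M}{\partial s}\right)_J=\frac{\tau}{4\rh s}+\frac{n^2}{2\rh^2}\left(\frac{\partial\rh}{\partial s}\right)_J>0 .
\end{equation}
So $M_f^2>s_+/2-n^2$. For the initial black hole, $\tau\geq0$ gives $\rh^2\geq s_i/2-n^2$, and therefore $M_i^2\leq s_i/2-n^2$. We have shown that
\begin{equation}\label{jump}
A_f>4\pi s_+>12\pi n^2>A_i,\qquad M_f>\sqrt{\frac{s_+}{2}-n^2}>\frac{n}{\sqrt2}>M_i .
\end{equation}
These bounds do not depend on the amount of matter absorbed.

For a near-extremal black hole, the angular momentum needed in Eq.~(\ref{over}) tends to zero with the temperature. For an extremal black hole, any co-rotating matter is enough. Such matter can be sent in from infinity. For example, light moving along the ingoing principal null geodesics at $\theta=\pi/2$ never meets the strings, crosses the horizon, and carries $\delta L=a\,\delta E$. Substituting $s_i=2(M^2+n^2)$ in Eq.~(\ref{splus}), we arrive at the following result.

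\emph{Let $n$ be conserved, and let an extremal Kerr-Taub-NUT black hole with $M<n/\sqrt2$ absorb any amount of co-rotating matter in an axisymmetric process. Under assumptions (i) and (iii), either it does not settle down to a Kerr-Taub-NUT black hole, or}
\begin{equation}\label{ratio}
\frac{A_f}{A_i}>\frac12\left(\sqrt{1+\frac{4n^2}{M^2}}-1\right)>1 .
\end{equation}

For $M=n/\sqrt6$, an arbitrarily weak ring of light would have to more than double the area and multiply the mass by more than $2\sqrt2$. The lower bound (\ref{ratio}) diverges as $M/n\to0$. The derivation used only the exact laws (\ref{area}) and (\ref{Jlaw}), so self-force and other higher-order effects cannot alter it.

The two regimes are summarized by one identity. Let $\Me$ be the mass of an extremal black hole with angular momentum $J$, so that $J^2=(\Me^2+n^2)^3/\Me^2$. Its energy is $U_{\rm e}=\Me+n^2/2\Me$. Comparing the coefficients of the cubic $4s^2(U^2-U_{\rm e}^2)$ in Eq.~(\ref{closed}), we find
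\begin{equation}\label{square}
U(s,J)^2-U_{\rm e}^2=\frac{(s-\se)^2}{4s^2}\left(s-n^2-\frac{n^4}{\Me^2}\right).
\end{equation}
This is an exact form of the perfect square found perturbatively in Refs.~\cite{SW,WKL,LWL}. At $s=\se$, the last factor equals $(\Me^2+n^2)(2\Me^2-n^2)/\Me^2$. For $\Me>n/\sqrt2$ the extremal energy is a local minimum at fixed $J$, and added energy moves the black hole away from extremality. For $\Me<n/\sqrt2$ it is a local maximum, and no nearby black hole can hold the added energy.

\section{Discussion and Conclusions}\label{s6}

We have studied the over-spinning of the Kerr-Taub-NUT black hole when the strings exchange nothing with the horizon. For a law $n=f(\rh)$, the outcome is governed by the sign of $2M^2+(3p-1)n^2$ on the extremal states. If $N$ is conserved, the black hole is protected against regular adiabatic accretion at all times, and against finite bodies obeying Eq.~(\ref{adm}). Equation (\ref{gron}) supports the suggestion of Ref.~\cite{Yang20} about the crossing time, since its exponent is finite for matter of bounded density. If $n$ is conserved, the protection has the sharp threshold $A=12\pi n^2$, which for extremal black holes is $M=n/\sqrt2$.

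For conserved $n$, Eq.~(\ref{wext}) gives
\begin{equation}
W=8\pi^2M(M^2+n^2)\,\frac{2M^2+n^2}{2M^2-n^2}.
\end{equation}
The extremal black holes with $M<n/\sqrt2$ thus have $W<0$, although they solve the vacuum Einstein equation away from the strings. To our knowledge, they are the first example of the possibility raised in Refs.~\cite{WKL,LWL}. As anticipated there, it comes with a failure of uniqueness: for $|J|>3\sqrt3\,n^2/2$ there are two extremal black holes, and each energy between theirs is shared by two black holes. Reference~\cite{WKL} expected exactly extremal black holes to remain protected even when $W<0$. That argument takes $\delta E\geq\Om\delta L$ to be saturated at $T=0$, which captured matter need not do.

These results have definite limits. Assumption (iii) and the law for $n$ describe the response of the strings, and we have not derived them from a dynamical model of the strings. For conserved $n$, Eq.~(\ref{dM}) shows that the strings take part in the energy balance at infinity. The protection results rely on the adiabatic approximation or on Eq.~(\ref{adm}), while the bounds (\ref{jump}) and (\ref{ratio}) need neither. Finally, we have not constructed a space-time with a naked singularity. We have shown that, for the unprotected black holes, an arbitrarily weak perturbation must destroy the horizon, lead out of the Kerr-Taub-NUT family, or trigger a finite jump in area and mass. Deciding which of these occurs requires solving the dynamical problem.

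\begin{thebibliography}{99}
\bibitem{Penrose} R. Penrose, Riv. Nuovo Cim. {\bf 1}, 252 (1969).
\bibitem{Wald} R. M. Wald, Ann. Phys. {\bf 82}, 548 (1974).
\bibitem{Hubeny} V. E. Hubeny, Phys. Rev. D {\bf 59}, 064013 (1999).
\bibitem{JS} T. Jacobson and T. P. Sotiriou, Phys. Rev. Lett. {\bf 103}, 141101 (2009).
\bibitem{SW} J. Sorce and R. M. Wald, Phys. Rev. D {\bf 96}, 104014 (2017).
\bibitem{LNC} F.-L. Lin, B. Ning, and Y. Chen, arXiv:2211.17225.
\bibitem{WKL} P.-Y. Wu, H. Khodabakhshi, and H. L\"u, arXiv:2408.09444.
\bibitem{LWL} K.-P. Lu, P.-Y. Wu, and H. L\"u, arXiv:2502.02639.
\bibitem{NQV} J. Nat\'ario, L. Queimada, and R. Vicente, Class. Quantum Grav. {\bf 33}, 175002 (2016).
\bibitem{Gwak} B. Gwak, JHEP {\bf 09}, 081 (2018).
\bibitem{Israel} W. Israel, Phys. Rev. Lett. {\bf 57}, 397 (1986).
\bibitem{DN} N. Dadhich and K. Narayan, Phys. Lett. A {\bf 231}, 335 (1997).
\bibitem{KU} C. Kehle and R. Unger, arXiv:2211.15742.
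\bibitem{D18} K. D\"uzta\c{s}, Class. Quantum Grav. {\bf 35}, 045008 (2018).
\bibitem{D25} K. D\"uzta\c{s}, arXiv:2507.10122.
\bibitem{Yang20} S.-J. Yang, J. Chen, J.-J. Wan, S.-W. Wei, and Y.-X. Liu, Phys. Rev. D {\bf 101}, 064048 (2020).
\bibitem{Yang23} S.-J. Yang, W.-D. Guo, S.-W. Wei, and Y.-X. Liu, Eur. Phys. J. C {\bf 83}, 1111 (2023).
\bibitem{Miller} J. G. Miller, J. Math. Phys. {\bf 14}, 486 (1973).
\bibitem{Bordo} A. Ballon Bordo, F. Gray, R. A. Hennigar, and D. Kubiz\v{n}\'ak, Phys. Lett. B {\bf 798}, 134972 (2019).
\bibitem{CG} G. Cl\'ement and D. Gal'tsov, arXiv:1908.10617.
\bibitem{Hawking} S. W. Hawking, Commun. Math. Phys. {\bf 25}, 152 (1972).
\bibitem{HH} S. W. Hawking and J. B. Hartle, Commun. Math. Phys. {\bf 27}, 283 (1972).
\bibitem{GW} S. Gao and R. M. Wald, Phys. Rev. D {\bf 64}, 084020 (2001).
\bibitem{Glaeser} G. Glaeser, Ann. Inst. Fourier {\bf 13}, 203 (1963).
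\bibitem{RS} S. Ramaswamy and A. Sen, J. Math. Phys. {\bf 22}, 2612 (1981).
\bibitem{AS} A. Ashtekar and A. Sen, J. Math. Phys. {\bf 23}, 2168 (1982).
\bibitem{AE} A. Awad and S. Eissa, Phys. Rev. D {\bf 105}, 124034 (2022).
\bibitem{TA} M. Tharwat and A. Awad, arXiv:2608.01152.
\bibitem{Chr} D. Christodoulou, Phys. Rev. Lett. {\bf 25}, 1596 (1970).
\end{thebibliography}

\end{document}
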